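\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\K}{\mathcal K}
\newcommand{\bQ}{\mathbf Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\qed\par\medskip}

\begin{document}

\begin{frontmatter}
\title{Bifurcation of halo orbits at $L_2$ and $L_3$ for every mass parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the Circular Restricted Three Body Problem halo orbits bifurcate from the planar Lyapunov families of $L_2$ and $L_3$ for every mass parameter $0<\mu\le 1/2$. A computer-assisted theorem of Walawska and Wilczak gives such a bifurcation for $\mu\ge 9.5\cdot10^{-4}$. Our proof uses neither a computer nor a small parameter, and it connects the bifurcation orbit to the libration point.

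We also show that the bifurcating set is global. It contains halo orbits of every latitude in $(0,\pi/2)$, as seen from the adjacent primary, or it accumulates on a non-planar doubly symmetric orbit.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Each collinear libration point of the Circular Restricted Three Body Problem (CR3BP) is surrounded by planar Lyapunov orbits. Computations going back to H\'enon \cite{He} show that at a certain amplitude this family gives birth to a mirror pair of spatial families, the halo orbits \cite{Ho}. These have been followed numerically up to near-collision polar orbits; see \cite{AJ,JKK} for recent work.

The bifurcation occurs at a positive distance from the equilibrium, so local analysis does not establish it. Normal forms locate it accurately \cite{CCP,Lin}, but their conclusions concern truncated systems. Degree theory gives global branches issuing from the equilibria themselves \cite{GI,MR}, whereas halo orbits arise in a secondary bifurcation.

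The closest earlier result is due to Walawska and Wilczak \cite{WW}. Using interval arithmetic they proved that a symmetry breaking bifurcation of halo orbits occurs at $L_{1,2,3}$ for
\[
9.5\cdot10^{-4}\le\mu\le 1/2,
\]
and that the branches exist for vertical amplitudes up to $10^{-7}$. For two values of $\mu$ they continued the $L_{1,2}$ branches much further. Their algorithm cannot reach $\mu\to0$. This leaves out, for example, the Sun--Earth, Jupiter--Europa and Saturn--Enceladus systems. Moreover, the planar branch is validated only near the bifurcation point and is not followed down to the equilibrium.

In this paper we treat the two exterior points $L_2$ and $L_3$, and we remove the restriction on the mass. Theorem~\ref{thm:main} states that \emph{for every $\mu\in(0,1/2]$ a pair of halo families bifurcates from a planar orbit which is joined to the libration point by a path of planar periodic orbits}. Theorem~\ref{thm:global} gives a global alternative for the bifurcating set. We do not prove non-degeneracy of the bifurcation, and we make no claim about $L_1$.

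The proof combines a continuation argument in the style of Rabinowitz \cite{Ra} with a priori estimates. We consider together the planar orbits which have not yet passed the vertical bifurcation and the halo orbits. Half of such an orbit consists of two arcs, on each of which the vertical variational equation has a positive solution $\zeta$. Dividing the position by $\zeta$, as in Appell's projective transformation \cite{Ap}, removes the attraction of the adjacent primary. Sign arguments then confine the arcs and exclude collisions. Consequently the planar orbits in question form a compact set. A parity argument shows that the family issuing from the equilibrium cannot end inside this set, so it has to leave the plane.

Section~\ref{sec:prelim} contains definitions and identities. In Section~\ref{sec:arcs} we estimate a single arc, and in Section~\ref{sec:class} we deduce compactness for periodic orbits. The main theorems are stated and proved in Section~\ref{sec:halo}. Two inequalities for the force field are proved in the Appendix.

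\section{Preliminaries}\label{sec:prelim}
\subsection{Equations of motion}
Let $\mu\in(0,1/2]$ be the mass of the smaller primary and let $L\in\{L_2,L_3\}$. Denote by $P_1$ the primary adjacent to $L$ and by $m$ its mass. Thus $m=\mu$ for $L_2$ and $m=1-\mu$ for $L_3$. The other primary $P_2$ has mass $\nu=1-m$. We choose rotating coordinates $q=(x,y,z)$ with $P_1=(0,0,0)$ and $P_2=(-1,0,0)$, and put
\[
r=|q-P_1|,\quad \rho=|q-P_2|,\quad K=mr^{-3}+\nu\rho^{-3},\quad f=\nu(1-\rho^{-3}).
\]
With $w=x+iy$ the equations read
\begin{equation}\label{eq:motion}
\ddot w+2i\dot w=(1-K)w+f,\qquad \ddot z=-Kz .
\end{equation}
They preserve the Jacobi integral $(x+\nu)^2+y^2+2m/r+2\nu/\rho-|\dot q|^2$. They have the symmetry $S(x,y,z)=(x,y,-z)$ and the reversing symmetry $R\colon q(t)\mapsto(x,-y,z)(-t)$.

The point $L=(\gamma,0,0)$ is the only equilibrium on the positive $x$-axis. There $(K-1)\gamma=f>0$, so $K_L:=K(L)>1$. The planar linearization has exponents $\pm\alpha,\pm i\omega$, where $\omega^2$ is the only positive root of $(X+1+2K_L)(X+1-K_L)-4X$. This polynomial equals $1-K_L<0$ at $X=K_L$ and $18K_L^2-7K_L+1>0$ at $X=4K_L$. Hence
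\begin{equation}\label{eq:freq}
1<\sqrt{K_L}<\omega<2\sqrt{K_L}.
\end{equation}

\subsection{Half-orbits and halo orbits}
A \emph{half-orbit} is a collision-free solution $q$ on $[0,\tau]$, $\tau>0$, with $y=\dot x=\dot z=0$ at both ends. It extends to an $R$-symmetric solution of period $2\tau$. Half-orbits are topologized by their initial conditions and $\tau$. The \emph{reverse} of $q$ is $q^*(t)=(x,-y,z)(\tau-t)$, and starred symbols refer to it. We call $q$ \emph{doubly symmetric} if $q^*=Sq$. Its \emph{latitude} is $\max\arcsin(|z|/r)$.

\begin{definition}
A \emph{halo orbit} is a half-orbit which is not doubly symmetric and whose coordinate $z$ has exactly one zero in $[0,\tau]$.
\end{definition}
The first requirement excludes the vertical Lyapunov orbits.

For a half-orbit, let $\kappa$ be the second eigenvalue of the problem
\begin{equation}\label{eq:eigen}
\ddot\chi+(K+\kappa)\chi=0,\qquad \dot\chi(0)=\dot\chi(\tau)=0 .
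\end{equation}
It is simple, and its eigenfunction $\chi$ has exactly one zero. The first eigenvalue is negative because $K>0$. Thus a non-planar half-orbit with $\kappa\ge0$ has $\kappa=0$, and $z$ is a multiple of $\chi$. For planar orbits, $\kappa=0$ implies $\partial\dot z(\tau)/\partial z(0)=0$, which is the equation used in \cite{WW} to locate the halo bifurcation.

\subsection{Arcs}
Consider a solution with $y=\dot x=\dot z=0$ and $x=x_0>0$ at $t=0$. Put $v_0=\dot y(0)+x_0$ and define $\zeta$ by
\[
\ddot\zeta+K\zeta=0,\qquad \zeta(0)=1,\quad\dot\zeta(0)=0 .
\]
Then $z=z(0)\zeta$.

\begin{definition}
Such a solution on $[0,T)$ is an \emph{arc} if $w\ne0$ and $\zeta>0$ there. The arc is \emph{regular} if it extends to $t=T$ without collision and with $w(T)\ne0$. It is a \emph{collision arc} if $r\to0$ as $t\to T$ and $z/|w|$ is bounded.
\end{definition}
We write $I=[0,T]$ for a regular arc and $I=[0,T)$ otherwise. Let $\theta$ be the continuous argument of $w$ with $\theta(0)=0$, and let $\varphi=\theta+t$. On an arc $\zeta$ is strictly concave and decreasing, so $T<\infty$. The function $\eta=-\dot\zeta/\zeta$ satisfies $\dot\eta=K+\eta^2$ and is positive on $(0,T)$.

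We shall view the motion from various centres $(-\lambda,0,0)$. Put
\[
f_\lambda=f-\lambda(1-K)=(1-\lambda)\nu(1-\rho^{-3})-\lambda m(1-r^{-3}).
\]
We have $f<\nu$ everywhere and $f>0$ for $x\ge0$. The function $f_\nu=m\nu(r^{-3}-\rho^{-3})$ has the sign of $x+1/2$. Since $f_\lambda$ is affine in $\lambda$,
\begin{equation}\label{eq:fpos}
f_\lambda>0\quad\text{for }x\ge0,\ 0\le\lambda\le\nu .
\end{equation}
The function $Q_\lambda=e^{it}(w+\lambda)$ solves $\ddot Q_\lambda+KQ_\lambda=f_\lambda e^{it}$. Therefore $V_\lambda=\zeta\dot Q_\lambda-\dot\zeta Q_\lambda$ satisfies
\begin{equation}\label{eq:V}
\dot V_\lambda=\zeta f_\lambda e^{it},\qquad V_\lambda(0)=i(v_0+\lambda),\qquad
\frac{d}{dt}\frac{Q_\lambda}{\zeta}=\frac{V_\lambda}{\zeta^2}.
\end{equation}
We abbreviate $Q=Q_0$ and $V=V_0$. Then $\varphi=\arg Q$ and
\begin{equation}\label{eq:shift}
V_\lambda=V+\lambda(i\zeta-\dot\zeta)e^{it}.
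\end{equation}
Let $\langle\cdot,\cdot\rangle$ be the real scalar product on $\mathbb C$. We repeatedly use the following consequence of (\ref{eq:V}), for a fixed $c\in\mathbb C$. If $\langle Q_\lambda(t_0),c\rangle\ge0$ and $\langle V_\lambda,c\rangle>0$ on $(t_0,t_1]\subset I$, then $\langle Q_\lambda,c\rangle>0$ on $(t_0,t_1]$. This includes the case $\zeta(t_1)=0$, where $V_\lambda=|\dot\zeta|Q_\lambda$.

Next put
\[
U_\lambda=e^{-it}V_\lambda/\zeta=\dot w+(i+\eta)(w+\lambda),\qquad U_0=u+iv,\qquad G_\lambda=\langle U_\lambda,w+\lambda\rangle,
\]
and $b=x-v=-(\dot y+\eta y)$, $D=\zeta b$. Direct computation gives
\begin{gather}
\dot u=\eta u+v+f,\qquad \dot v=\eta v-u,\label{eq:uv}\\
\dot D=\zeta(2\dot x-y),\qquad \frac{d}{dt}\Big(-\frac y\zeta\Big)=\frac{D}{\zeta^2},\label{eq:D}\\
G_\lambda=-yb+(x+\lambda)\dot x+\eta(x+\lambda)^2,\qquad
\dot G_\lambda=|U_\lambda|^2+(x+\lambda)f_\lambda .\label{eq:G}
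\end{gather}
Where $w+\lambda\neq0$, the radial component $W_\lambda=\zeta G_\lambda/|w+\lambda|$ of $V_\lambda$ satisfies
\begin{equation}\label{eq:W}
\dot W_\lambda\ge\frac{\zeta(x+\lambda)f_\lambda}{|w+\lambda|},\qquad
\frac{d}{dt}\frac{|w+\lambda|}{\zeta}=\frac{W_\lambda}{\zeta^2}.
\end{equation}
Note that $G_\lambda(0)=0$, and that $D$, $\zeta U_\lambda$, $\zeta G_\lambda$ extend smoothly to $I$.

Finally, the inertial position $\bQ=(Q,z)\in\mathbb R^3$ satisfies
\begin{equation}\label{eq:kepler}
\ddot\bQ=-m\bQ/r^3+\mathbf F,
\end{equation}
where $\mathbf F$ is bounded away from $P_2$ and $\mathbf F=O(r)$ near $P_1$.

\section{A priori estimates for arcs}\label{sec:arcs}
\subsection{Estimates valid for all masses}

\begin{lemma}\label{lem:collision}
On a collision arc $\dot\theta\to-1$ as $t\to T$. Moreover, none of the following can hold for all $t$ near $T$, with a constant $\delta>0$:
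\begin{enumerate}
\item $\langle Q,c\rangle\ge0$ and $\langle V,c\rangle\ge\delta$, for a fixed $c\in\mathbb C$;
\item $y\le0$ and $D\ge\delta$;
\item $W_0\ge\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Jacobi integral gives $|\dot\bQ|^2=2m/r+O(1)$. By (\ref{eq:kepler}), $r^2$ is convex near $T$, hence decreasing. The angular momentum $\bQ\times\dot\bQ$ tends to zero and has derivative $O(r^2)$, so it is $O(r^2(T-t))$. As $r=O(|w|)$, we get $\dot\varphi\to0$. We also get $\dot r^2=2m/r+O(1)$, so $r$ is comparable to $(T-t)^{2/3}$.

By (\ref{eq:V}), (\ref{eq:D}) and (\ref{eq:W}), each of the three conditions implies $\zeta=O(r)$. Then $\ddot\zeta=O(r^{-2})$, $\dot\zeta=O(r^{-1/2})$ and $V=O(r^{1/2})$. Thus $V$, $W_0$ and $D=\zeta x-\Im(e^{-it}V)$ tend to zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:quadrant}
Let $\lambda=0$ or $\lambda=\nu\le1/2$, and assume $v_0+\lambda\ge0$. For $t\in I\cap(0,\pi/2]$, both $Q_\lambda$ and $V_\lambda$ lie in the open first quadrant, and $x>-\lambda$.

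In particular, if $v_0\ge0$ then $0<\varphi<\pi/2$ for these $t$. If in addition $T\le\pi/2$, the arc is not a collision arc.
\end{lemma}
\begin{proof}
As long as $x>-\lambda$ we have $f_\lambda>0$. By (\ref{eq:V}), $V_\lambda$ and $Q_\lambda$ then lie in the open first quadrant, up to and including a possible first time at which $x=-\lambda$. But at that time $x+\lambda=\langle Q_\lambda,e^{it}\rangle>0$. The last claim follows from Lemma~\ref{lem:collision}, since $\Re V$ is positive and increasing.
\end{proof}

The next lemma will exclude doubly covered planar orbits.

\begin{lemma}\label{lem:short}
A planar regular arc with $v_0\ge0$, $T<\pi/2$ and $y(T)=\dot x(T)=0$ is constant.
\end{lemma}
\begin{proof}
Let $\Xi=e^{it}\dot w$, regarded as a vector in $\mathbb R^2$. Differentiating (\ref{eq:motion}) we find
\[
\ddot\Xi+K\Xi=M\Xi,\qquad M=3mr^{-5}QQ^{\mathsf T}+3\nu\rho^{-5}Q_1Q_1^{\mathsf T}.
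\]
The matrix $M$ is positive semidefinite. Its entries are non-negative, by Lemma~\ref{lem:quadrant} and $Q_1=Q+e^{it}$. The vector $\Pi=\Xi/\zeta$ satisfies $\frac{d}{dt}(\zeta^2\dot\Pi)=\zeta^2M\Pi$. Hence $\zeta^2\langle\Pi,\dot\Pi\rangle$ is non-decreasing. It vanishes at $t=0$, so $\langle\Pi,\dot\Pi\rangle\ge0$.

By Rolle's theorem $\dot y(t_2)=0$ for some $t_2\in(0,T)$. If also $\dot x(t_2)=0$, then $\Pi=0$ on $[0,t_2]$ and the arc is constant. Otherwise, after changing the sign of $\Xi$ if necessary, $\Pi(t_2)$ lies in the open first quadrant. Let $t_1\ge0$ be the last earlier time at which $\Pi$ is on the boundary of the quadrant. It exists because $\Pi(0)$ is imaginary.

At $t_1$ a vanishing component of $\Pi$ has non-negative derivative. So does a non-vanishing one, because $\langle\Pi,\dot\Pi\rangle\ge0$. While $\Pi$ is in the quadrant, both components of $\zeta^2\dot\Pi$ are non-decreasing. It follows that both components of $\Pi$ are non-decreasing on $[t_1,T)$, and that $\zeta^2\dot\Pi$ has a non-zero limit at $T$.

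Thus $\Xi(T)=i\dot y(T)e^{iT}$ lies in the closed first quadrant, which forces $\Xi(T)=0$. As $\Pi$ does not tend to zero, $\zeta(T)=0$. But then $\zeta^2\dot\Pi=\zeta\dot\Xi-\dot\zeta\Xi\to0$, a contradiction.
\end{proof}

\subsection{Arcs starting next to the larger primary}

\begin{theorem}\label{thm:heavy}
Let $\nu\le1/2$. Consider an arc with $T\le\pi$, such that $v_0\ge-\nu$ or $T\le\pi/2$. Then it is not a collision arc, and for $t\in I$, $t>0$, the following holds:
\begin{enumerate}
\item $-3\pi/2<\theta<\pi/2-t$;
\item if $v_0<0$ then $\theta<0$;
\item if $v_0\le-\nu$ and $t\le\pi/2$ then $\varphi<0$;
\item if $v_0=-\nu$ and $t\ge\pi/2$ then $\theta<-\pi/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first consider $t\le\pi/2$. The case $v_0\ge0$ is Lemma~\ref{lem:quadrant}. If $v_0\le-\nu$, then
\[
\Im V(t)\le-\nu\cos t-\int_0^t(\nu-\zeta f)\sin s\,ds
\]
is bounded above by a negative constant. Hence $-\pi<\varphi<0$, and Lemma~\ref{lem:collision} excludes a collision arc with $T\le\pi/2$.

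Let $-\nu\le v_0<0$. Then $y<0$ for small $t>0$, and $x>-\nu$ by Lemma~\ref{lem:quadrant}. We claim that $D(t)\ge\delta>0$, with $\delta$ independent of $t$, whenever $t<T$ and $y<0$ on $(0,t]$. Let $t_0$ be a minimum point of $x$ on $[0,t]$. If $x(t_0)>0$, then $f>0$ on $[0,t]$ and the claim follows from
\[
D(t)=\zeta x-v_0\cos t+\int_0^t\zeta f\sin(t-s)\,ds .
\]
Otherwise put $\lambda=-x(t_0)\in[0,\nu)$. By Lemma~\ref{lem:A1} and (\ref{eq:W}), $W_\lambda$ is non-decreasing on $[0,t_0]$. By (\ref{eq:fpos}), its value at a fixed small time is positive, uniformly in $\lambda\in[0,\nu]$. Hence $D(t_0)=W_\lambda(t_0)\ge\delta$. Integrating (\ref{eq:D}) by parts,
\[
D(t)-D(t_0)\ge2\int_{t_0}^t\zeta\dot x\,ds
=2\zeta(t)(x(t)+\lambda)-2\int_{t_0}^t\dot\zeta\,(x+\lambda)\,ds\ge0 .
\]
This proves the claim. By (\ref{eq:D}), $y$ remains negative on $I\cap(0,\pi/2]$; at a zero of $\zeta$ we use $D=\dot\zeta y$. Thus $-\pi<\theta<0$, and Lemma~\ref{lem:collision} again excludes a collision arc with $T\le\pi/2$.

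Now let $T>\pi/2$, so that $v_0\ge-\nu$. We have shown that $|\varphi(\pi/2)|<\pi/2$. By (\ref{eq:shift}), $\Re V=\Re V_\nu+\nu\zeta$ at $t=\pi/2$. Since $\zeta f\le\nu\zeta(\pi/2)$ afterwards, for $t\ge\pi/2$ we obtain
\[
\Re V(t)\ge\Re V_\nu(\pi/2)+\nu\zeta(\pi/2)\sin t\ge\Re V_\nu(\pi/2)>0 .
\]
Hence $|\varphi|<\pi/2$ on the rest of $I$, and the arc is not a collision arc. This proves 1--3.

For 4, let $v_0=-\nu$ and fix $t\ge\pi/2$ in $I$. Put $c=e^{it}$ and $s_0=t-\pi/2$. On $[0,s_0]$ we have $f_\nu>0$ and $\langle e^{is},c\rangle\le0$. Since $V_\nu(0)=0$, both $\langle V_\nu,c\rangle$ and $\langle Q_\nu,c\rangle$ are non-positive there. Thus
\[
\langle Q(s_0),c\rangle\le0,\qquad \langle V(s_0),c\rangle\le-\nu\zeta(s_0).
\]
On $[s_0,t]$ the function $\langle V,c\rangle$ increases by less than $\nu\zeta(s_0)$, so it stays negative. Therefore $x(t)=\langle Q(t),c\rangle<0$. Since $\theta(t)<0$, this gives $\theta(t)<-\pi/2$.
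\end{proof}

\subsection{Arcs starting next to the smaller primary}
By (\ref{eq:G}), $G_0$ can decrease only in the region $\{x<0,\ \rho>1\}$. To pass through this region we control a whole interval of centres at once. We call $\lambda$ \emph{admissible} at time $t$ if
\[
\lambda=0,\qquad\text{or}\qquad 0<\lambda\le\nu,\quad \rho\ge1,\quad f_\lambda\ge0 .
\]
The admissible values form an interval. If $f>0$, it contains $[0,f]$.

\begin{lemma}\label{lem:barrier}
Let $\nu>1/2$. Consider an arc and times $0\le t_a<t_b\le T$, such that $x>0$ on $[0,t_a]$ and $y\le0$ on $[t_a,t_b)$. Then for $0<t<t_b$ and every admissible $\lambda$,
\begin{equation}\label{eq:barrier}
x+\lambda\ge0\ \text{ or }\ b\le0\qquad\Longrightarrow\qquad G_\lambda>0 .
\end{equation}
\end{lemma}
\begin{proof}
Call $(t,\lambda)$ \emph{bad} if $\lambda$ is admissible and (\ref{eq:barrier}) fails. Bad pairs form a closed subset of $(0,t_b)\times[0,\nu]$. By (\ref{eq:fpos}) and (\ref{eq:G}) there are none before the first zero of $x$. Suppose that there is a first bad time $t_1>t_a$. Let $\lambda$ be the smallest bad value at $t_1$, and put $d=x+\lambda$.

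Below, ``just before'' means for all $t<t_1$ close to $t_1$. All functions involved are analytic in $t$, so they have a constant sign just before. If $d=0$ at $t_1$, then $G_\lambda=-yb\le0$ gives $b\le0$; when $y=0$ we use $b=-\dot y\le0$ instead. So at $t_1$ we have $d>0$ or $b\le0$.

\emph{Step 1: $\lambda$ is admissible just before.} We may assume $\lambda>0$. Slightly smaller values are admissible at $t_1$ and satisfy the hypothesis of (\ref{eq:barrier}). By minimality, $G_\lambda=0$ and $\partial_\lambda G_\lambda\le0$ at $t_1$. The claim follows from Lemma~\ref{lem:A2}.

\emph{Step 2: $d>0$ or $b\le0$ just before.} Suppose that $b>0$ just before and $d(t_1)\le0$. Then $b(t_1)=0$, so $D$ decreases to zero. By (\ref{eq:D}), $2\dot x<y\le0$ just before. At $t_1$ we have $G_\lambda=d(\dot x+\eta d)\le0$, which forces $d(t_1)=0$. Hence $d>0$ just before.

By these two steps and the choice of $t_1$, the function $G_\lambda$ is positive just before and decreases to zero. By (\ref{eq:G}), $d f_\lambda<0$ just before. Since $f<0$ implies $x<0$, in all cases this means
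\begin{equation}\label{eq:before}
f_\lambda>0,\qquad d<0,\qquad b\le0\qquad\text{just before}.
\end{equation}
In particular $\rho\ge1$ and $f_\lambda\ge0$ at $t_1$.

\emph{Step 3: $d(t_1)<0$.} If $d(t_1)=0$, then $\dot G_\lambda(t_1)\le0$ gives $U_\lambda(t_1)=0$. The real part yields $\dot x=y\le0$, while $\dot x\ge0$ by (\ref{eq:before}). Thus $y=0$, and $Q_\lambda=V_\lambda=0$ at $t_1$. Integrating (\ref{eq:V}) backwards,
\[
d(t)=\zeta(t)\int_t^{t_1}\zeta(s)^{-2}\int_s^{t_1}\zeta f_\lambda\cos(\sigma-t)\,d\sigma\,ds>0
\]
just before. This contradicts (\ref{eq:before}).

\emph{Step 4.} At $t_1$ we now have $G_\lambda=0$ and
\[
\partial_\lambda G_\lambda=\dot x+2\eta d=\eta d+yb/d<0 .
\]
Also $\lambda<\nu$, because $f_\nu<0$ for $x<-\nu$. By Lemma~\ref{lem:A2}, $\rho>1$ just before. Put $\lambda(t)=\lambda+c(t_1-t)$. If $f_\lambda(t_1)>0$, take $c$ large. If $f_\lambda(t_1)=0$, then $\dot G_\lambda\ge0$ and $\dot f_\lambda<0$ at $t_1$, and we take $c>0$ small. In both cases $\lambda(t)$ is admissible and $G_{\lambda(t)}(t)<0$ just before. As $b\le0$, these pairs are bad. This contradicts the choice of $t_1$.
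\end{proof}

\begin{theorem}\label{thm:light}
Let $\nu>1/2$ and consider an arc on which $\theta\ge-\pi$. Then it is not a collision arc, and the following holds on $I$:
\begin{enumerate}
\item $\theta<\pi/2$, and $\theta(t)\ge0$ with $t>0$ is possible only if $v_0\ge0$ and $t<\pi/2$;
\item if $\theta(t_*)=-\pi$, then $\theta(t)\le-\pi/2$ for $t\ge t_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $t_a=0$ if $v_0<0$ and $t_a=\pi/2$ otherwise. By Lemma~\ref{lem:quadrant} we may assume $T>t_a$. Then $x>0$ on $[0,t_a]$, $v(t_a)<0$, and $\theta<0$ just after $t_a$.

Suppose that $\theta$ has a first zero $t_b>t_a$ in $I$. Lemma~\ref{lem:barrier} applies up to $t_b$. Let $t_0$ be the last zero of $x$ in $[t_a,t_b)$, or $t_0=t_a$ if there is none. Then $v(t_0)<0$, because $G_0=yv>0$ at a zero of $x$. At $t_b$ we have $D\le0$, so $\zeta v\ge0$. At the first zero of $\zeta v$ in $(t_0,t_b]$, equation (\ref{eq:uv}) gives $\zeta u\le0$, hence $W_0\le0$. But $W_0$ is positive and increasing on $(t_0,t_b]$. This contradiction proves 1. It also shows that (\ref{eq:barrier}) holds on $(0,T)$.

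For 2 we may assume $t_*<T$. Then $y=\dot y=b=0$ at $t_*$. By (\ref{eq:barrier}), $G_0=xu>0$, so $u(t_*)<0$. Since $\frac d{dt}(x/\zeta)=(u+y)/\zeta$ and $y\le0$, it suffices to show that $u$ stays negative. Suppose that it has a first zero $t_1\in(t_*,T)$. On $[t_*,t_1]$ we have $x<0$, and we claim that
\begin{equation}\label{eq:E}
f\ge-x\quad\Longrightarrow\quad E:=b-2x-2f>0 .
\end{equation}
If $f\ge-x$, then $\lambda=-x$ is admissible and (\ref{eq:barrier}) gives $y<0$, $b>0$. So (\ref{eq:E}) holds at $t_*$ and whenever $f=-x$. At a first time of failure we would have $f>-x$, $E=0$ and $\dot E\le0$. At that time $\rho>1$, $-1<x<0$ and $v=-x-2f>-2f$. Therefore
\[
\rho\dot\rho=u(x+1)+(v+1)y-\eta(\rho^2-x-1)\le|y|(2f-1)\le|y|(1-2\rho^{-3}).
\]
Since $X(1-2X)\le1/8$, this gives $2\dot f=6\nu\rho^{-4}\dot\rho\le\frac34|y|$. By (\ref{eq:D}), $\dot E=\eta b+|y|-2\dot f>0$. This proves (\ref{eq:E}).

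At $t_1$ we have $v+f=\dot u\ge0$. We show that this is impossible.
\begin{itemize}
\item If $f\ge-x$, then $v+f=-E-(x+f)<0$.
\item If $f<-x$ and $b>0$, then $v+f=x+f-b<0$.
\item If $f<-x$ and $b\le0$, take $\lambda=\max(f,0)$. By (\ref{eq:barrier}), $0<G_\lambda=\lambda\eta(x+\lambda)+(v+\lambda)y$. As $x+\lambda<0$, we get $v+f\le v+\lambda<0$.
\end{itemize}
This proves 2.

Finally, suppose that the arc is a collision arc. By Lemma~\ref{lem:collision}, $\theta$ decreases near $T$ to a limit in $[-\pi,0)$. If the limit is at least $-\pi/2$, then $x>0$ near $T$. Otherwise $x\le-cr$ for some $c>0$, so $\rho<1$ near $T$. In both cases $xf>0$, and $W_0$ is increasing near $T$. By Lemma~\ref{lem:collision} we must have $G_0\le0$ there. Then (\ref{eq:barrier}) gives $x<0$ and $b>0$, and (\ref{eq:G}) gives $\dot x>0$. So $D$ is positive and increasing, which contradicts Lemma~\ref{lem:collision}.
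\end{proof}

\section{A compact class of symmetric periodic orbits}\label{sec:class}
Let $\K$ be the set of half-orbits satisfying the following conditions.
\begin{itemize}
\item[\textbf{K1:}] $\kappa\ge0$, $w\ne0$, and $w$ has a continuous argument $\theta$ with $\theta(0)=\theta(\tau)=0$.
\item[\textbf{K2:}] If $\nu>1/2$, then $|\theta|<\pi$. If $\nu\le1/2$, then $\tau<\pi$, and either $\tau<\pi/2$ or $\min(v_0,v_0^*)>-\nu$.
\end{itemize}
Assume \textbf{K1}. Let $T$ be the zero of $\chi$ and $T^*=\tau-T$. By the Sturm comparison theorem, $q|_{[0,T]}$ and $q^*|_{[0,T^*]}$ are regular arcs. Since $\theta^*(t)=-\theta(\tau-t)$,
\begin{equation}\label{eq:match}
\theta(T)+\theta^*(T^*)=0,\qquad \varphi(T)+\varphi^*(T^*)=\tau .
\end{equation}

\begin{lemma}\label{lem:closed}
A half-orbit which satisfies \textbf{K1}, and \textbf{K2} with non-strict inequalities, belongs to $\K$. Every $q\in\K$ satisfies $|\theta|<3\pi/2$ and $x(T)>0$. If it is planar and doubly symmetric, it is constant.
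\end{lemma}
\begin{proof}
Theorem~\ref{thm:heavy} or Theorem~\ref{thm:light} applies to both arcs. So $-3\pi/2<\theta<\pi/2$ on each of them, and (\ref{eq:match}) gives $|\theta(T)|=|\theta^*(T^*)|<\pi/2$.

If $\nu>1/2$, part 2 of Theorem~\ref{thm:light} now shows that neither arc reaches the angle $-\pi$. This is \textbf{K2}.

Let $\nu\le1/2$. By (\ref{eq:match}) and part 1 of Theorem~\ref{thm:heavy}, $\tau<\pi$. Suppose, say, that $v_0\le-\nu$. Then $\tau\le\pi/2$ or $v_0=-\nu$. In both cases $T\le\pi/2$, in the second one by part 4. Part 3 gives $\varphi(T)<0$, and hence $\tau<\pi/2$. This is \textbf{K2}.

If $q$ is doubly symmetric, then $T=\tau/2$ and $\theta(T)=\dot x(T)=0$. The same two theorems give $v_0\ge0$ and $T<\pi/2$. In the planar case Lemma~\ref{lem:short} applies.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $\beta<\pi/2$. Every sequence of non-constant half-orbits in $\K$ with latitude at most $\beta$ has a subsequence converging to an element of $\K$.
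\end{theorem}
\begin{proof}
We omit the index and pass to subsequences freely. Put $r_0=r(0)$ and $J=[0,\min(\tau,3\pi)]$. We have $x_0\ge r_0\cos\beta$, $|\theta|<3\pi/2$ and $\theta(\tau)=\dot r(\tau)=0$. We examine the end $t=0$.

\emph{Case 1: $r_0$ is bounded below and $r_0+|v_0|\to\infty$.} The distances from the point $(x_0+iv_0t,z(0))$ to the inertial positions $0$ and $-e^{it}$ of the primaries are bounded below. For each $\delta>0$ they tend to infinity uniformly on $[\delta,3\pi]$. By (\ref{eq:kepler}) and a continuity argument, on $J$ we have
\[
\bQ=(x_0+iv_0t,z(0))+O(t^2),\qquad \dot\bQ=(iv_0,0)+O(t).
\]
Hence $|\varphi|\le\pi/2+o(1)$, and the bound on $\theta$ gives $\tau<3\pi$. If $v_0/r_0\to0$, then $\dot\theta\to-1$ uniformly, so $\theta(\tau)<0$. Otherwise $r_0=O(|v_0|)$, and $r\dot r=v_0^2t+O(|v_0|t)$ is positive at $\tau$. This case is impossible.

\emph{Case 2: $r_0\to0$ and $r_0v_0^2/m\to k\in(0,\infty]$.} Rescale lengths by $r_0$ and velocities by $|v_0|\to\infty$. The unit of time tends to zero. By (\ref{eq:kepler}), the solutions converge on bounded intervals of rescaled time to a Kepler orbit of eccentricity $|k-1|$ with an apse at $t=0$, or to a straight line if $k=\infty$. The plane of the limit is not vertical. Thus $\theta=\varphi+o(1)$ is strictly monotone on each such interval, and the rescaled $\tau$ tends to infinity.

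If $k<2$, the limit is an ellipse, which contradicts the bound on $\theta$.

If $k>2$, the velocity of the limit tends to a vector $\mathbf a$ with non-zero second component. Fix a small $\varepsilon>0$ and then a large rescaled time, at which the rescaled velocity is within $\varepsilon$ of $\mathbf a$. From then on, as long as it stays within $3\varepsilon$ of $\mathbf a$, the attraction of $P_1$ changes it by less than $\varepsilon$. Under the same proviso $|\Im Q|\ge cr$ with $c>0$, and $r\le2$ only for $t=o(1)$. So $\rho$ is bounded below, and $\mathbf F$ changes the rescaled velocity by $o(1)$ on $J$. The proviso therefore holds throughout. It follows that $\dot r>0$ and $|\varphi|<\pi$ on $J\setminus\{0\}$. Again $\tau<3\pi$ and $\dot r(\tau)>0$, a contradiction.

If $k=2$, the limit is a parabola, and $\zeta$ converges to a multiple of the coordinate along its axis. This coordinate changes sign, so the rescaled $T$ is bounded. Hence
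\begin{equation}\label{eq:parabolic}
r(T)\to0,\qquad \dot r(T)>0 .
\end{equation}

\emph{Case 3: $r_0\to0$ and $r_0v_0^2\to0$.} The Jacobi constant is $(2+o(1))m/r_0$. So $r<2r_0$ and $\dot\bQ=O(r^{-1/2})$ on the whole orbit. Since $\kappa\ge0$, we have $\tau\le\pi/\sqrt{\min K}\to0$. By (\ref{eq:kepler}), the Laplace vector $\dot\bQ\times(\bQ\times\dot\bQ)-m\bQ/r$ is constant up to $o(1)$. At a zero of $\dot r$ it equals $(r|\dot\bQ|^2-m)\bQ/r$, and at $t=0$ this is $-(m+o(1))\bQ(0)/r_0$.

At a minimum point of $r$ we have $r|\dot\bQ|^2\ge m-o(1)$. Therefore at that point $r|\dot\bQ|^2\to2m$ and $\bQ/r=-\bQ(0)/r_0+o(1)$. Thus $\theta$ is there within $o(1)$ of an odd multiple of $\pi$. Rescaling around this point gives a parabola, whose plane is not vertical because of the latitude bound. It has no other apse, so both ends of the half-orbit recede to infinity in rescaled time. Along the parabola $\theta$ is monotone and varies by $\pi$ on each side of the apse. So $\max|\theta|\ge2\pi-o(1)$, and this case is impossible.

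\emph{Case 4: the initial conditions converge to a state with $r_0>0$.} Let $[0,T_{\max})$ be the maximal interval of the limit solution, and let $T\to T_\infty\in[0,\infty]$. We claim that $T_\infty<T_{\max}$, so that the arcs converge up to their ends.

Otherwise $\zeta\ge0$, and hence $\zeta>0$, on $[0,T_{\max})$ for the limit solution. This solution is then an arc satisfying the hypotheses of Theorem~\ref{thm:heavy} or Theorem~\ref{thm:light}. In particular $T_{\max}<\infty$. Away from the primaries the Jacobi integral gives $|\dot q|=O(1+|q|)$, so the solution tends to one of them. By the two theorems and the latitude bound, this is $P_2$. Then $\rho=O((T_{\max}-t)^{2/3})$, so $K$ is not integrable and $\eta\to\infty$.

Fix $t$ close to $T_{\max}$. For late members of the sequence, $\rho(t)<1/4$ and $\eta(t)$ is as large as we wish. By concavity of $\zeta$ we have $T-t\le1/\eta(t)$, while $\rho(T)>1$ by Lemma~\ref{lem:closed}. This is impossible, because the speed is uniformly bounded in the shell $1/4\le\rho\le1/2$. The claim follows.

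We have shown that each end of the half-orbit falls under Case 4 or satisfies (\ref{eq:parabolic}). If one end satisfies (\ref{eq:parabolic}), then $r^*(T^*)=r(T)\to0$, so the other satisfies it too. This contradicts $\dot r^*(T^*)=-\dot r(T)$. Hence both ends fall under Case 4. The orbits stay in a compact part of the phase space and $\tau$ converges. Its limit is positive, since a non-constant periodic orbit of a vector field with Lipschitz constant $\ell$ has period at least $2\pi/\ell$ \cite{Yo}. The limit half-orbit belongs to $\K$ by Lemma~\ref{lem:closed}.
\end{proof}

\section{Halo orbits in the Circular Restricted Three Body Problem}\label{sec:halo}
\subsection{One equation for planar and halo orbits}
For $s\in\mathbb R$ put $s_\pm=\max(\pm s,0)$. Consider the first equation of (\ref{eq:motion}) together with
\[
\ddot\chi+(K+s_-)\chi=0,
\]
where $z^2$ is replaced by $s_+\chi^2$ in $r$ and $\rho$. We prescribe the data $\xi=(x,y,\dot x,\dot y,\chi,\dot\chi)$ at time $\tau/2$, with $\chi^2+\dot\chi^2=1$. Let $\mathcal O$ be the seven-dimensional manifold of those $(\xi,\tau,s)$ for which the solution exists on $[0,\tau]$. Define $F\colon\mathcal O\to\mathbb R^6$ as the values of $(y,\dot x,\dot\chi)$ at $0$ and $\tau$. This map is continuous, and its restrictions to $s\ge0$ and $s\le0$ extend analytically across $s=0$.

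A zero of $F$ defines a half-orbit with $z=\sqrt{s_+}\,\chi$. If $\chi$ has exactly one zero, then $\kappa=s_-$. Let $Z$ be the set of zeros of $F$ for which $\chi(0)>0$, $\chi$ has exactly one zero, and the half-orbit is non-constant and belongs to $\K$. This set is open in $F^{-1}(0)$. It is homeomorphic to the set of non-constant elements of $\K$ with $z(0)\ge0$, and we identify the two.

The operation $q\mapsto Sq^*$ is induced by the involution
\[
\iota(x,y,\dot x,\dot y,\chi,\dot\chi,\tau,s)=(x,-y,-\dot x,\dot y,-\chi,\dot\chi,\tau,s).
\]
It preserves $Z$, and $F\circ\iota=AF$ for a linear involution $A$. Its fixed points in $Z$ are the doubly symmetric orbits. Thus $Z_0=Z\setminus\Fix(\iota)$ consists of planar orbits, for $s\le0$, and halo orbits, for $s>0$.

Let $p_*\in F^{-1}(0)$ be the point representing the constant solution $L$, with $\tau=\pi/\omega$, $s=K_L-\omega^2<0$ and $\chi(0)>0$.

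\begin{lemma}\label{lem:local}
Near $p_*$ the set $Z_0$ consists of two analytic rays issuing from $p_*$. They are exchanged by $\iota$, and $DF$ has rank six along them. A sequence in $Z_0$ which converges to a constant half-orbit in $\K$ converges to $p_*$.
\end{lemma}
\begin{proof}
The $R$-symmetric solutions of the planar linearization at $L$ are spanned by $(\cos\omega t,-c_1\sin\omega t)$ and $(\cosh\alpha t,-c_2\sinh\alpha t)$, where
\[
c_1=\frac{2\omega}{\omega^2+1-K_L}>0,\qquad c_2=\frac{2\alpha}{\alpha^2+K_L-1}>0 .
\]
So the Jacobian determinant of $(x(0),\dot y(0))\mapsto(\dot x(\tau),y(\tau))$ at $L$ is a non-zero multiple of $\sin\omega\tau\,\sinh\alpha\tau$. It has a simple zero at $\pi/\omega$.

Near $p_*$ the planar equations decouple. The Lyapunov--Schmidt reduction brings them to the form $\varepsilon g(\varepsilon,\tau)=0$ with $\partial_\tau g\ne0$, where $\varepsilon=0$ corresponds to $L$. The set $\{g=0,\ \varepsilon\ne0\}$ consists of two regular rays, the Lyapunov orbits. The eigenvalue in (\ref{eq:eigen}) is simple, so it determines $\chi$ and $s$ regularly. By (\ref{eq:freq}) and Lemma~\ref{lem:closed} the rays lie in $Z_0$. They are exchanged by $\iota$, because $\cos\omega(\tau-t)=-\cos\omega t$ for $\tau=\pi/\omega$.

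A constant element of $\K$ equals $L$. If it is a limit of non-constant half-orbits, the linearized boundary value problem has a non-zero solution. Hence $\omega\tau$ or $\sqrt{K_L}\,\tau$ is a multiple of $\pi$. Since $\kappa=(\pi/\tau)^2-K_L\ge0$, inequality (\ref{eq:freq}) leaves only $\tau=\pi/\omega$ and $\tau=\pi/\sqrt{K_L}$.

In the second case $s=0$ and $\sin\omega\tau\ne0$. The four planar equations, together with $\dot\chi(0)=0$, have an invertible block triangular derivative with respect to $\xi$. For nearby $(\tau,s)$ there is thus at most one nearby zero of $F$. It must be fixed by $\iota$, so it does not belong to $Z_0$.
\end{proof}

We use two properties of semianalytic sets \cite{Lo}. They are locally path connected. Also, each point of the closure of such a set is the initial point of an analytic curve which lies in the set for positive values of its parameter (the curve selection lemma).

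The set $F^{-1}(0)$ is semianalytic in $\mathcal O$. So the components of $Z_0$ are path connected and open in $F^{-1}(0)$. Let $\mathcal C$ be the component containing one of the two rays of Lyapunov orbits.

\subsection{Continuation and bifurcation of halo orbits}

\begin{theorem}\label{thm:global}
Let $\mu\in(0,1/2]$ and $L\in\{L_2,L_3\}$. At least one of the following holds:
\begin{enumerate}
\item for every $\beta\in(0,\pi/2)$ the set $\mathcal C$ contains a halo orbit of latitude $\beta$;
\item a sequence of halo orbits in $\mathcal C$ converges to a non-planar doubly symmetric half-orbit.
\end{enumerate}
For $L=L_3$, all orbits in $\mathcal C$ have period $2\tau<2\pi$.
\end{theorem}
\begin{proof}
The last statement is part of \textbf{K2}. Suppose that both alternatives fail. The set $\mathcal C$ is connected and contains planar orbits, so the latitude is bounded on it by some $\beta<\pi/2$. By Theorem~\ref{thm:compact}, every sequence in $\mathcal C$ has a limit point in $\K$. If this point is constant, it is $p_*$ by Lemma~\ref{lem:local}. Otherwise it is not doubly symmetric, by Lemma~\ref{lem:closed} and the failure of 2, so it belongs to $\mathcal C$. Hence $\mathcal C\cup\{p_*\}$ is compact.

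Since $F\circ\iota=AF$, the map $F$ defines a continuous section of a rank six vector bundle over the seven-dimensional manifold $(\mathcal O\setminus\Fix(\iota))/\iota$. The image of $\mathcal C$ is open in the zero set of this section. By Lemma~\ref{lem:local}, its part near $p_*$ is a single ray, along which the section is smooth and transverse to zero. Choose a point $p$ on the ray and remove the open segment between $p_*$ and $p$. The remaining set $\mathcal C'$ is compact.

Choose a relatively compact open set $N$ such that the zeros in $\overline N$ are exactly $\mathcal C'$, and $p$ is the only zero on $\partial N$. We can arrange that near $p$ the set $\overline N$ is a half-space, with boundary transverse to the ray. Approximate the section uniformly on $\overline N$ by a smooth section which is transverse to zero and unchanged near $p$. If the approximation is close enough, it has no other zero on $\partial N$. Its zero set in $\overline N$ is then a compact one-dimensional manifold with exactly one boundary point. No such manifold exists.
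\end{proof}

\begin{theorem}\label{thm:main}
Let $\mu\in(0,1/2]$ and $L\in\{L_2,L_3\}$. There are $\Delta>0$ and continuous even functions $x,\dot y,\tau$ on $[-\Delta,\Delta]$, analytic away from zero, with the following properties. For $|z|\le\Delta$ the point
\[
h(z)=(x(z),0,z,0,\dot y(z),0)
\]
is the initial condition of an $R$-symmetric orbit of period $2\tau(z)$, and:
\begin{enumerate}
\item the orbit of $h(0)$ is planar, non-constant, and joined to the small Lyapunov orbits of $L$ by a continuous path of non-constant, collision-free, planar $R$-symmetric periodic orbits;
\item for $z\ne0$ the orbit of $h(z)$ is a halo orbit.
\end{enumerate}
\end{theorem}
\begin{proof}
In either alternative of Theorem~\ref{thm:global}, the set $\mathcal C$ contains a point with $s>0$. Take a path in $\mathcal C$ from a small Lyapunov orbit to this point. Let $p_0$ be the point of the path at the infimum of the parameters for which $s>0$. Then $s=0$ at $p_0$, and the path is planar up to $p_0$. This gives 1.

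The point $p_0\in Z_0$ lies in the closure of $Z_0\cap\{s>0\}$. By the curve selection lemma, an analytic curve issues from $p_0$ into this set. Along it $z(0)^2=s\chi(0)^2$ is analytic, vanishes at $p_0$ and is positive afterwards. So it has positive derivative for small positive values of the parameter, and the curve can be parametrized by $z=z(0)\in[0,\Delta]$. The symmetry $S$ supplies the orbits with $z<0$.
\end{proof}

\begin{remark}
On its range of masses, the theorem of \cite{WW} contains information which our argument does not give: non-degeneracy of the bifurcation, continuous dependence on $\mu$, and an explicit $\Delta$. We also do not prove that $h(0)$ is unique, or that $\mathcal C$ never returns to the plane.
\end{remark}

\begin{remark}
The computations in \cite{JKK,WW} suggest that the first alternative of Theorem~\ref{thm:global} is the one which occurs. We have not excluded the second. They also indicate that the families eventually approach a collision with $P_1$. Our estimates apply only until the orbits meet the vertical line through $P_1$, so they do not settle that question.
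\end{remark}

\appendix
\section{Two inequalities for the force field}

\begin{lemma}\label{lem:A1}
If $0\le\lambda\le\nu\le1/2$ and $x\ge-\lambda$, then $f_\lambda\ge0$.
\end{lemma}
\begin{proof}
If $\rho\ge1$, then $f_0\ge0$ and $f_\nu\ge0$, so $f_\lambda\ge0$. Let $\rho<1$. Since $\rho^2\ge r^2+1-2\lambda$, we have $r\le\rho<1$ and $\lambda>0$. As $m\ge\nu$,
\[
f_\lambda\ge\nu\left(\lambda r^{-3}+1-2\lambda-(1-\lambda)\rho^{-3}\right).
\]
If $r^2\le\lambda$, then $(\rho/r)^3\ge(\rho/r)^2\ge(1-\lambda)/\lambda$, and the right-hand side is non-negative. If $r^2\ge\lambda$, then
\[
(1-\lambda)\rho^2-(\lambda r^2+1-2\lambda)\ge(1-2\lambda)(r^2-\lambda)\ge0 .
\]
The conclusion follows because $X\mapsto X^{-3/2}$ is decreasing and convex.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $\nu>1/2$ and $0\le\lambda\le\nu$. Suppose that at some time $t\in(0,T)$ on an arc we have $\rho\ge1$, $G_\lambda=0$ and $\partial_\lambda G_\lambda\le0$, the last inequality being strict if $\lambda=0$. Then $\dot\rho<0$. If moreover $f_\lambda=0$, then $\dot f_\lambda<0$.
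\end{lemma}
\begin{proof}
Since $\dot z=-\eta z$, we have $r\dot r=G_0-\eta r^2$ and $\rho\dot\rho=G_1-\eta\rho^2$. The function $G_\lambda$ is quadratic in $\lambda$ with leading coefficient $\eta$. Hence
\[
r\dot r=-\lambda\,\partial_\lambda G_\lambda-\eta(r^2-\lambda^2),\qquad
\rho\dot\rho=(1-\lambda)\partial_\lambda G_\lambda-\eta\left(\rho^2-(1-\lambda)^2\right).
\]
This gives $\dot\rho<0$ and settles the case $\lambda=0$.

Let $\lambda>0$ and $f_\lambda=0$. Put $a_1=(1-\lambda)\nu$ and $a_2=\lambda m$, so that $a_1-a_2=\nu-\lambda\ge0$. The formulas above give $\dot f_\lambda\le-3\eta B$, where
\[
B=a_1\rho^{-3}-a_2r^{-3}-(1-\lambda)^2a_1\rho^{-5}+\lambda^2a_2r^{-5}.
\]
From $f_\lambda=0$ we get $r\ge1$ and $a_1\rho^{-3}=a_2r^{-3}+\nu-\lambda$. Convexity of $X\mapsto X^{5/3}$ then gives $a_1\rho^{-5}\le a_2r^{-5}+\nu-\lambda$. Therefore
\[
B\ge\lambda\left((\nu-\lambda)(2-\lambda)+(2\lambda-1)mr^{-5}\right).
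\]
For $\lambda\ge1/2$ both terms are non-negative and at least one is positive. For $\lambda<1/2$ we have $(\nu-\lambda)(2-\lambda)>1/2-\lambda>(1-2\lambda)m$. In both cases $B>0$.
\end{proof}

\end{document}
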